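\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Nmin}{N_{\min}}
\newcommand{\Ncov}{N_{\mathrm{cov}}}
\newcommand{\cmin}{c_{\min}}
\newcommand{\pmax}{p_{\max}}
\title{A Counting Proof of the Critical Phenomenon\\ in DNA Shotgun Sequencing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In shotgun sequencing, a long DNA sequence must be recovered from short reads taken at unknown random locations. How long and how numerous do the reads have to be? For an i.i.d.\ sequence, Motahari, Bresler and Tse found a critical read length, determined by the R\'enyi entropy of order two. Below it no number of reads suffices. Above it, reconstruction takes asymptotically as many reads as coverage. We give a short, self-contained proof of their theorem. Below the threshold we shuffle blocks of the sequence and apply the pigeonhole principle. This removes interleaved repeats from the argument, together with the Chen--Stein or second moment estimates used to find them. Above the threshold we bound the error of the greedy algorithm using only the expected number of contigs at each stage.
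\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

A shotgun sequencing experiment returns $N$ fragments of length $L$, called reads, from a DNA sequence of length $G$. Their locations are not recorded, and an assembly algorithm has to infer the sequence from the way they overlap. Two things can prevent this. The reads may miss part of the sequence, a possibility quantified by Lander and Waterman \cite{LW88}. The sequence may also contain repeats too long for the reads to resolve.

Motahari, Bresler and Tse \cite{MBT13} showed that for a random sequence these two obstacles account for everything. Let the letters be i.i.d.\ with law $\bp$, let $L=\bar L\log G$, and put
\[
H_2(\bp)=-\log\sum_i p_i^2 .
\]
If $\bar L<2/H_2(\bp)$, reconstruction is impossible. If $\bar L>2/H_2(\bp)$, the number of reads needed to reconstruct is asymptotic to the number needed to cover. Their proof imports the first statement from a Poisson approximation for repeats \cite{AMRW96}, and obtains the second from a case analysis of pairs of reads. The aim of this paper is to prove both from first principles.

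\subsection{Main contributions}

We prove the main theorem of \cite{MBT13} for every nondegenerate $\bp$ and every target error probability $\epsilon\in(0,1)$. The original statement has $\epsilon<1/2$. No result on repeats, coverage or assembly is assumed, and no variance is computed. There are two simplifications.

\begin{enumerate}
\item \emph{Impossibility by counting.} Cut the sequence into $n$ long blocks and give the algorithm the blocks, but not their order. Apart from one boundary effect, all that the reads can add is which $L$ letters follow each block. If $d_w$ blocks begin with the word $w$, this information takes at most $n!/\prod_w d_w!$ values, while there are $n!$ orders. So it is enough that many blocks begin alike. The positions of the repeats play no role, and we never construct a second sequence with the same reads.

\item \emph{Achievability from one expectation.} Among $B$ prescribed windows of length $\ell$, overlapping or not, a repeat has probability at most $\ell B\,2^{-\ell H_2(\bp)/2}$. We apply this to the ends of the contigs. Since the bound is linear in $B$, only the expected number of contigs is needed, and the joint law of two contig ends never appears.
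\end{enumerate}

\subsection{Related Work}

The earlier proofs of the sharp impossibility result that we know of rest on an observation of Ukkonen \cite{Ukk92}. If two repeats are interleaved, two segments between them can be exchanged without changing the multiset of length-$L$ substrings. Dyer, Frieze and Suen \cite{DFS94} and Arratia, Martin, Reinert and Waterman \cite{AMRW96} determined the probability of such an ambiguity, the latter by the Chen--Stein method.

The simplest proof of this kind that we know is due to Ding and Liu \cite[Section 2.1]{DL22} for uniform $\bp$, and to Gaudio, Guan and Jin \cite[Section 4]{GGJ26} for general $\bp$. It finds two repeats in prescribed interleaved intervals by a second moment calculation, performs the exchange, and shows by a union bound that the exchange alters the string. This gives non-uniqueness for a linear string. For the theorem of \cite{MBT13} one must still account for rotations and pass from non-uniqueness to an error probability. Lemma~\ref{l:count} below replaces the interleaving, the exchange and these last two steps by a single count. What remains is the expectation of a product, for which a one-line estimate suffices.

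Comparing the number of possible observations with the number of possible objects is a standard method, and an entropy version is used in \cite{GGJ26} for lattices of dimension at least two. Factorials of multiplicities are also familiar from the enumeration of Euler circuits, whose link with sequencing is studied in \cite{ABCS00}. To our knowledge, the new point here is that counting reaches the sharp one-dimensional threshold once one conditions on the set of blocks.

On the achievability side, we take from \cite{MBT13} the choice of the greedy algorithm, its division into stages, and the insight that the first and last stages dominate. Our deterministic condition for success is a variant of the condition of Bresler, Bresler and Tse \cite[Theorem 2]{BBT13} that every repeat be bridged by a read. Both papers estimate the chance that two locations are badly covered at once, which is the step our linear bound avoids. In place of the periodicity lemma of \cite{MBT13} we use the folklore device of exposing letters one at a time. Lemma~\ref{l:poisson} is a textbook inequality \cite[Section 5.4]{MU05}, and we include its proof.

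\subsection{Notations and Outline}

We write $\log$ for the base 2 logarithm and $\ln$ for the natural one. A \emph{window} is a set of consecutive positions on the circle, and it \emph{carries} the word written there. The \emph{spectrum} of a circular sequence is the multiset of words carried by its $G$ windows of length $L$. Limits are taken as $G\to\infty$, and $G$ is assumed large throughout.

Section~\ref{s:model} states the theorem and Section~\ref{s:repeat} proves its first part. Section~\ref{s:cover} proves the lower bound on the number of reads and describes the algorithm. Section~\ref{s:disc} discusses the scope of the method. The appendix analyses the algorithm and completes the proof of the second part.

\section{I.i.d.\ DNA Model}

\subsection{Formulation and Result}\label{s:model}

The sequence $\bS=S_1\dots S_G$ has i.i.d.\ letters with law $\bp$ on $\{\mathsf A,\mathsf C,\mathsf G,\mathsf T\}$, and indices are taken modulo $G$. We exclude the trivial case in which $\bp$ is a point mass. Each of the $N\ge1$ reads is the word carried by a uniformly random window of length $L$. These windows are independent of each other and of $\bS$.

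An algorithm sees the reads and outputs a string. It may be randomized, and it may know $G$ and $\bp$. It \emph{succeeds} if its output equals $\bS$ as a circular sequence, that is, up to rotation. In particular, any one output is correct for at most $G$ strings.

Let $\Nmin(\epsilon,G,L)$ be the least $N$ for which some algorithm succeeds with probability at least $1-\epsilon$, or $\infty$ if there is none. Let $\Ncov(\epsilon,G,L)$ be the least $N$ for which the reads cover every position with probability at least $1-\epsilon$.

\begin{theorem}[Motahari, Bresler and Tse]\label{t:main}
Fix $\epsilon\in(0,1)$ and $\bar L>0$, and let $L/\log G\to\bar L$. Then
\[
\cmin(\bar L):=\lim_{G\to\infty}\frac{\Nmin(\epsilon,G,L)}{\Ncov(\epsilon,G,L)}=
\begin{cases}
\infty&\text{if }\bar L<2/H_2(\bp),\\
1&\text{if }\bar L>2/H_2(\bp).
\end{cases}
\]
\end{theorem}

Put $b=(\sum_i p_i^2)^{1/2}$, $\pmax=\max_i p_i$ and $\beta=\bar LH_2(\bp)/2$. The two regimes are $\beta<1$ and $\beta>1$. Two disjoint windows of length $\ell$ carry the same word with probability $b^{2\ell}$. Since at least two letters have positive probability,
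\begin{equation}\label{e:b}
\pmax<b<1,\qquad\text{and}\qquad b^L=G^{-\beta+o(1)}.
\end{equation}

\subsection{$\bar L<2/H_2(\bp)$: Repeat-limited regime}\label{s:repeat}

We begin with the count. Call the first $L$ letters of a string its \emph{head}.

\begin{lemma}\label{l:count}
Fix $n$ distinct strings of a common length $K\ge L$, called blocks, and a string $\by$ of length $G-nK\ge0$. Let $d_w$ be the number of blocks with head $w$. Suppose that the DNA sequence consists of the blocks in uniformly random order, followed by $\by$. Then every algorithm, with any number of reads, succeeds with probability at most $Gn/\prod_w d_w!$.
\end{lemma}

\begin{proof}
Given an order $\bx_1,\dots,\bx_n$, label each block $\bx_i$ with the head of $\bx_{i+1}$, where $\bx_{n+1}=\bx_1$. The label $w$ is used $d_w$ times, so the set of blocks has at most $n!/\prod_w d_w!$ possible labelings.

The labeling and the identity of the last block determine the spectrum. Indeed, they specify the pieces $\bx_1,\dots,\bx_{n-1},\bx_n\by$, up to order, and the $L$ letters following each piece. Hence the $n!$ equally likely sequences have at most $n\cdot n!/\prod_w d_w!$ different spectra.

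The reads are independent uniform draws from the spectrum, so sequences with the same spectrum give the same distribution of outputs. An output is correct for at most $G$ of them, so their success probabilities sum to at most $G$. Now sum over the spectra and divide by $n!$.
\end{proof}

In the i.i.d.\ model the numbers $d_w$ are multinomial. The next lemma lets us treat them as independent at a polynomial cost. It will also handle coverage.

\begin{lemma}\label{l:poisson}
Throw $n\ge1$ balls independently into finitely many bins, choosing bin $w$ with probability $q_w$. Let $D_w$ be the number of balls in bin $w$, and let $Z_w$ be Poisson with mean $nq_w$. For any functions $f_w\ge0$,
\[
\E\prod_w f_w(D_w)\le en\prod_w\E f_w(Z_w).
\]
\end{lemma}

\begin{proof}
Take the $Z_w$ independent. Conditioned on $\sum_w Z_w=n$, they have the joint law of the $D_w$. The conditioning event has probability $e^{-n}n^n/n!$. This is at least $1/(en)$, because $\ln n!\le\ln n+\int_1^n\ln x\,dx$.
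\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, Part 1]
Let $\beta<1$. By \eqref{e:b} we have $\beta<\bar L\log(1/\pmax)$, so we can fix $\alpha$ with
\[
\beta<\alpha<\min\{1,\ \bar L\log(1/\pmax)\}.
\]
Cut $\bS$ into $n=\lfloor G^\alpha\rfloor$ blocks of length $K=\lfloor G/n\rfloor\ge L$, followed by a remainder. Let $D_w$ be the number of blocks with head $w$. The blocks are distinct except with probability at most $n^2b^{2K}=o(1)$. Given the remainder and a set of $n$ distinct blocks, all orders are equally likely. Lemma~\ref{l:count} therefore gives
\[
\P(\text{success})\le o(1)+Gn\,\E\prod_w\frac1{D_w!}.
\]

Apply Lemma~\ref{l:poisson} with $q_w$ the probability that a head equals $w$. The Poisson means $x_w=nq_w$ satisfy $x_w\le n\pmax^L\le1$ by the choice of $\alpha$. Hence
\[
\E\frac1{Z_w!}\le1-\tfrac12\P(Z_w=2)=1-\tfrac14x_w^2e^{-x_w}\le e^{-x_w^2/11}.
\]
Since $\sum_w x_w^2=n^2b^{2L}=G^{2(\alpha-\beta)+o(1)}$, we obtain
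\[
\P(\text{success})\le o(1)+eGn^2\exp\big(-G^{2(\alpha-\beta)+o(1)}\big)\longrightarrow0 .
\]
The bound depends neither on $N$ nor on the algorithm. Thus $\Nmin=\infty$ for all large $G$, whereas $\Ncov$ is finite.
\end{proof}

\subsection{$\bar L>2/H_2(\bp)$: Coverage-limited regime}\label{s:cover}

In this regime both $\Nmin$ and $\Ncov$ turn out to be asymptotic to
\[
N_0=\frac{G\ln G}{L}.
\]
An algorithm may guess letters that it has not seen, so we do not assume that $\Nmin\ge\Ncov$. One estimate bounds both numbers from below.

\begin{lemma}\label{l:cover}
Fix $\delta\in(0,1)$. For large $G$, both $\Nmin$ and $\Ncov$ exceed $(1-\delta)N_0$.
\end{lemma}

\begin{proof}
Let $N\le(1-\delta)N_0$ and $k=\lfloor G/L\rfloor$. Let $U$ be the number of uncovered positions among $L,2L,\dots,kL$. Given the reads and their locations, the letters at these $U$ positions are still i.i.d. Each rotation of the output matches them with probability at most $\pmax^U\le b^U$, so $\P(\text{success})\le G\,\E b^U$. Also $\P(\text{coverage})\le\P(U=0)\le\E b^U$.

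Position $jL$ is uncovered exactly when no read starts in the bin $\{(j-1)L+1,\dots,jL\}$. Use Lemma~\ref{l:poisson} with $f(0)=b$ and $f(d)=1$ for $d\ge1$ on these $k$ bins, and with $f\equiv1$ on a bin holding any remaining positions. Since $e^{-NL/G}\ge G^{\delta-1}$,
\[
G\,\E b^U\le eGN\big(1-(1-b)e^{-NL/G}\big)^k\le eGN_0\exp\big(-(1-b)kG^{\delta-1}\big)\longrightarrow0 .\qedhere
\]
\end{proof}

For the upper bound we use the greedy rule, stated in terms of links between reads.

\paragraph{Greedy Algorithm:}
\begin{enumerate}
\item Keep one copy of each distinct read.
\item Run stages $\ell=L-1,L-2,\dots,1$. In stage $\ell$, look for a read $\br$ with no outgoing link and a read $\br'$ with no incoming link such that the last $\ell$ letters of $\br$ are the first $\ell$ letters of $\br'$. Link $\br$ to $\br'$ with overlap $\ell$, and repeat while such a pair exists.
\item If the links form a single cycle through all the retained reads, output the circular sequence that it spells.
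\end{enumerate}

The idea of the analysis is as follows. Put $\lambda=N/G$. If no mistake has been made, stage $\ell$ begins with roughly $Ge^{-\lambda(L-\ell)}$ chains of linked reads, or contigs. Up to a factor of order $\ell$, the chance of a false match between their ends is at most this number times $b^\ell$. The product is geometric in $\ell$, so it lies between $Ge^{-\lambda L}$ and $Gb^L$. The first is small when $N\ge(1+\delta)N_0$, and the second is small when $\beta>1$. Appendix~\ref{s:app} gives the proof.

\section{Discussions and Future Work}\label{s:disc}

\paragraph{Scope.} The size of the alphabet is never used, so the proof holds for any finite alphabet. It also gives a strong converse: below either threshold by a constant factor, the success probability of every algorithm tends to zero.

\paragraph{The critical window.} Lemmas~\ref{l:count} and~\ref{l:poisson} give away polynomial factors. This is harmless in Theorem~\ref{t:main}, where repeats are polynomially many. It does not recover the finer results of \cite{DFS94,AMRW96} for read lengths at which the number of repeats stays bounded. There the interleaving pattern matters.

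\paragraph{Other models.} We have not treated the extensions in \cite{MBT13} to Markov sequences and noisy reads. Lemma~\ref{l:count} needs only that all orders of the blocks be equally likely. This suggests handling a Markov sequence by cutting it at returns to a fixed letter.

\appendix

\section{Proof of Theorem~\ref{t:main}, Part 2}\label{s:app}

The following lemma is all that we need to know about the letters.

\begin{lemma}\label{l:windows}
Fix $B$ distinct windows of length $\ell$, where $1\le\ell\le G/2$. The probability that two of them carry the same word is at most $\ell Bb^\ell$.
\end{lemma}

\begin{proof}
There are at most $B^2$ disjoint pairs, and each agrees with probability $b^{2\ell}$. In any other pair, one window starts $d$ positions after the other, with $1\le d<\ell$. There are at most $(\ell-1)B$ such pairs. Expose the letters of such a pair from left to right. For the words to agree, each of the last $\ell$ letters must equal the letter exposed $d$ steps earlier, which has probability at most $\pmax^\ell\le b^\ell$.

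With $z=Bb^\ell$, the union bound is $z^2+(\ell-1)z$. This is at most $\ell z$ if $z\le1$, and the lemma is trivial if $z>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, Part 2]
Let $\beta>1$, fix $\delta\in(0,1)$, and take $N=\lceil(1+\delta)N_0\rceil$. Put $\lambda=N/G$ and $\theta=\max\{b,e^{-\lambda}\}$.

Identify reads that start at the same position. A \emph{junction} is a read together with the next read around the circle. If the second starts $g\ge1$ positions after the first, the \emph{overlap} of the junction is $L-g$, which may be negative. Let $C_\ell$ be the number of junctions with overlap at most $\ell$.

For $1\le\ell\le L$, take from each of these $C_\ell$ junctions the last $\ell$ positions of its first read and the first $\ell$ positions of its second. This gives a set $\WW_\ell$ of at most $2C_\ell$ windows, which depends only on the read locations. Let $\EE_\ell$ be the event that two different windows in $\WW_\ell$ carry the same word, and let $\EE_0=\{C_0>0\}$.

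\medskip\noindent
\emph{If none of $\EE_0,\dots,\EE_L$ occurs, the reads cover $\bS$ and the algorithm succeeds.}
The set $\WW_L$ consists of the windows of all the reads, so Step 1 keeps exactly one read per starting position. Suppose that, when stage $\ell$ begins, the links are exactly the junctions with overlap greater than $\ell$, each with its true overlap. This holds for $\ell=L-1$.

Every suffix and prefix compared in stage $\ell$ then occupies a window in $\WW_\ell$. So $\br$ matches $\br'$ only if the two windows coincide, that is, only if $\br'$ starts $L-\ell$ positions after $\br$. No read starts in between, since $\br$ would then be linked already. Thus every match is a junction with overlap $\ell$. Conversely, every such junction is a match, and different junctions use different ends. Stage $\ell$ therefore adds exactly these junctions, and the induction continues.

As $C_0=0$, every junction has positive overlap. Hence the reads cover $\bS$, and after stage 1 the links form a cycle spelling $\bS$.

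\medskip\noindent
\emph{The events $\EE_\ell$ are unlikely.}
Let $0\le\ell<L$. If a junction has overlap at most $\ell$ and its first read starts at $t$, then no read starts in the $L-\ell-1$ positions after $t$. Summing over $t$,
\[
b^\ell\,\E C_\ell\le b^\ell G\Big(1-\frac{L-\ell-1}{G}\Big)^N\le Gb^\ell e^{-\lambda(L-\ell-1)}\le G\theta^{L-1}.
\]
Also $b^L\,\E C_L\le G\theta^{L-1}$, because $C_L\le G$. Apply Lemma~\ref{l:windows} conditionally on the read locations, and then average:
\[
\P\Big(\bigcup_{\ell=0}^L\EE_\ell\Big)\le\E C_0+\sum_{\ell=1}^L2\ell\,b^\ell\,\E C_\ell\le(L+1)^2G\theta^{L-1}.
\]
This tends to zero, since $L=O(\log G)$, $\theta\ge b$, and
\[
G\theta^L\le\max\{G^{1-\beta+o(1)},\,G^{-\delta}\}.
\]

Together with Lemma~\ref{l:cover}, this shows that for large $G$ both $\Nmin$ and $\Ncov$ lie between $(1-\delta)N_0$ and $\lceil(1+\delta)N_0\rceil$. As $\delta$ is arbitrary, their ratio tends to $1$.
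\end{proof}

\begin{thebibliography}{10}

\bibitem{ABCS00}
R.~Arratia, B.~Bollob\'as, D.~Coppersmith, and G.~B. Sorkin, \emph{Euler circuits and DNA sequencing by hybridization}, Discrete Appl. Math. \textbf{104} (2000), 63--96.

\bibitem{AMRW96}
R.~Arratia, D.~Martin, G.~Reinert, and M.~S. Waterman, \emph{Poisson process approximation for sequence repeats, and sequencing by hybridization}, J. Comput. Biol. \textbf{3} (1996), 425--463.

\bibitem{BBT13}
G.~Bresler, M.~Bresler, and D.~Tse, \emph{Optimal assembly for high throughput shotgun sequencing}, arXiv:1301.0068 (2013).

\bibitem{DL22}
J.~Ding and H.~Liu, \emph{Shotgun assembly threshold for lattice labeling model}, arXiv:2205.01327 (2022).

\bibitem{DFS94}
M.~Dyer, A.~Frieze, and S.~Suen, \emph{The probability of unique solutions of sequencing by hybridization}, J. Comput. Biol. \textbf{1} (1994), 105--110.

\bibitem{GGJ26}
J.~Gaudio, C.~K. Guan, and A.~Jin, \emph{Shotgun assembly of the non-uniform labeled lattice model}, arXiv:2611.05532 (2026).

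\bibitem{LW88}
E.~S. Lander and M.~S. Waterman, \emph{Genomic mapping by fingerprinting random clones: a mathematical analysis}, Genomics \textbf{2} (1988), 231--239.

\bibitem{MU05}
M.~Mitzenmacher and E.~Upfal, \emph{Probability and Computing}, Cambridge University Press, 2005.

\bibitem{MBT13}
A.~S. Motahari, G.~Bresler, and D.~N.~C. Tse, \emph{Information theory of DNA shotgun sequencing}, IEEE Trans. Inform. Theory \textbf{59} (2013), 6273--6289; arXiv:1203.6233.

\bibitem{Ukk92}
E.~Ukkonen, \emph{Approximate string-matching with $q$-grams and maximal matches}, Theoret. Comput. Sci. \textbf{92} (1992), 191--211.

\end{thebibliography}

\end{document}
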